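\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\dd}{\mathrm d}
\newcommand{\wt}{\widetilde}

\title{A short proof of cutoff for repeated averaging\\ on random $d$-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
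Yao and Zhang recently proved that repeated averaging on a random $d$-regular graph has $L^1$ cutoff with a Gaussian profile, for every $d\ge3$ and from every starting vertex. We give a short proof of their theorem. On the infinite tree, the logarithm of the size-biased mass is additive in time up to a logarithmic error, and this yields its central limit theorem. A truncated second moment transfers the result to a typical vertex of the configuration model, and concentration under switchings extends it to all vertices. The argument does not need the strict entropy gap, exponential forgetting, a two-walk limit theorem, or random walk cutoff.
\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Place a unit of mass at one vertex of a connected graph with $n$ vertices, and give every edge an independent Poisson clock. When a clock rings, the two endpoints of its edge share their mass equally. This is the repeated averaging process, whose basic theory was developed by Aldous and Lanoue \cite{AL}. The mass profile $X_t$ converges to the flat profile $\one/n$, and the distance $\|X_t-\one/n\|_1$ decreases from nearly $2$ to $0$. One speaks of \emph{cutoff} when almost all of this decrease occurs in a window much shorter than the time needed to reach it.

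Cutoff was established on the complete graph by Chatterjee, Diaconis, Sly, and Zhang \cite{CDSZ}, and on hypercubes and complete bipartite graphs by Caputo, Quattropani, and Sau \cite{CQS}. The case of random regular graphs, raised in \cite[Section~1.2.3]{CQSreg}, was settled by Yao and Zhang \cite{YZ}. The purpose of this paper is to give a simpler proof of their main theorem.

\subsection{The cutoff theorem}

Throughout, $d\ge3$ is fixed and every clock has rate $1/d$. We write $X_t^v$ for the profile at time $t$ when all the mass starts at $v$, and $\Phi$ for the standard normal distribution function.

\begin{theorem}[{\cite[Theorem~1.1]{YZ}}]\label{thm:main}
For each $d\ge3$ there exist $\kappa_*,\sigma>0$ with the following property. For $nd$ even, let $G_n$ be uniform among the simple connected $d$-regular graphs on a set $V_n$ of $n$ vertices, and put
\[
\tau_n(a):=\frac{\log n}{\kappa_*}+\frac{a\sigma}{\kappa_*^{3/2}}\sqrt{\log n}.
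\]
Then for all $a\in\R$ and $\epsilon>0$, as $n\to\infty$,
\[
\max_{v\in V_n}\P\Big[\,\big|\,\|X^v_{\tau_n(a)}-\one/n\|_1-2\Phi(-a)\big|>\epsilon\ \Big|\ G_n\Big]\to0
\qquad\text{in probability.}
\]
\end{theorem}

\subsection{The limit theorem on the tree}

The two constants come from the infinite $d$-regular tree $\T$ with root $o$. Let $X^\T_t$ be the profile on $\T$ started from $o$, and given the clocks, let $W_t$ be a vertex with law $X_t^\T$.

\begin{theorem}[{\cite[Theorem~1.5]{YZ}}]\label{thm:clt}
There exist $\kappa_*,\sigma>0$ such that $(-\log X_t^\T(W_t)-\kappa_*t)/(\sigma\sqrt t)$ is asymptotically standard normal as $t\to\infty$.
\end{theorem}

We prove Theorem~\ref{thm:clt}, and then Theorem~\ref{thm:main} with the same constants. No result of \cite{YZ} is assumed. Beyond textbook probability we use four classical facts, each stated where it is needed: the spectral radius of $\T$, the relation between the configuration model and uniform regular graphs, the spectral gap of a random regular graph, and the spectral gap of random transpositions.

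\subsection{Ideas of the proof}

The proof in \cite{YZ} first shows that $\kappa_*$ is strictly smaller than the entropy rate of the random walk on $\T$. This gap is then used both for the central limit theorem and for the comparison of $G_n$ with $\T$. The following four arguments let us do without it.

\paragraph{Almost additivity.}
The logarithm of the size-biased mass fails to be additive over $[0,s]$ and $[s,t]$ by exactly the information needed to locate the underlying walk at time $s$, given the clocks and $W_t$. That position is close to the geodesic from $o$ to $W_t$, so there are effectively $O(t)$ candidates and the error is $O(\log t)$. Lyapunov's theorem then gives the Gaussian limit. This replaces the entropy gap and the forgetting estimates of \cite[Sections~4 and~5]{YZ}.

\paragraph{Averaging over the graph.}
We lift the mass to the universal cover, cap it at $1/n$, and project it back. Different lifts of one vertex interact in the second moment only if two walks close a cycle. Averaged over the graph, this has probability $O(t^2/n)$. This replaces the classification of polymer paths in \cite[Section~7.3]{YZ}, but it only treats a typical starting vertex.

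\paragraph{Switchings.}
Once the starting point is spread over many vertices, little mass passes through any one edge, so rewiring two edges has little effect. The resulting concentration bound is strong enough to show that only $e^{o(\sqrt{\log n})}$ vertices are exceptional. On an expander, the mass escapes a set of this size in time $o(\sqrt{\log n})$.

\paragraph{An energy bound for the clocks.}
The squared effect of a ring on the $L^1$ distance is at most twice the $L^2$ energy that the ring dissipates. After a short time almost no energy is left, so it suffices to compute expected distances. This replaces the two-walk limit theorem of \cite[Section~6.1]{YZ}.

\subsection{Related work and sources of the ideas}

The plan of deducing the profile from a size-biased limit theorem on the universal cover is that of Yao and Zhang. We also take from \cite{YZ} the polymer notation, the restriction of paths to a neighborhood of the geodesic, the short initial run that handles exceptional vertices, and the final $L^2$ smoothing. Our proof that $\sigma>0$ is a shortened form of their idea of changing the clock rate inside a space-time tube \cite[Section~6.2]{YZ}. Their paper has further results that we do not reprove, notably the strict upper bounds on $\kappa_*$ and its limit as $d\to\infty$. Their comparison also applies to deterministic graphs satisfying explicit conditions, whereas ours uses the randomness of the graph.

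The averaged bound on two walks closing a cycle was used by Caputo, Quattropani, and Sau \cite{CQSreg} to prove $L^2$ cutoff from a typical vertex. Here it is applied after truncation on the cover. For random walks, whose cutoff on random regular graphs is due to Lubetzky and Sly \cite{LS}, truncation followed by a spectral gap estimate appears in \cite{BLPS}. Concentration on the symmetric group enters the cutoff proofs of \cite{BS,Dubail}, applied to different functionals.

Deriving a central limit theorem from almost additivity is a known method; see Mathieu and Sisto \cite{MS}, and \cite{CGS} for slowly growing errors. Bounding information by counting the points near a geodesic is in the spirit of Kaimanovich's ray criterion \cite{Kai}.

\paragraph{Organization of the remaining text}
Section~\ref{sec:prelim} collects basic facts, and Section~\ref{sec:criterion} reduces the $L^1$ distance on an expander to the expected mass above a threshold. Theorem~\ref{thm:clt} is proved in Section~\ref{sec:tree} and transferred to the configuration model in Section~\ref{sec:config}. Section~\ref{sec:profile} treats all starting vertices and proves Theorem~\ref{thm:main}.

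\paragraph{Notations}
Constants $C,c>0$, and those implicit in $O(\cdot)$, depend only on $d$ and on parameters that have been fixed. Norms of functions on vertices are taken with respect to counting measure, and $z_+:=\max\{z,0\}$. For $x\in\T$, the distance from $o$ to $x$ is $|x|$. A Poisson variable of mean $t$ is denoted by $\Poi(t)$.

\section{Preliminaries on polymers and walks}\label{sec:prelim}

In this section the graph is either $\T$ or a finite $d$-regular multigraph. Loops carry no clock, and parallel edges carry independent clocks. Let $\Pi$ be the Poisson process of rings $(e,s)$.

A path \emph{meets} the ring $(e,s)$ if it is at an endpoint of $e$ just before time $s$. It is \emph{compatible} with $\Pi$ if at each ring it meets it either stays or crosses the ringing edge, and it makes no other moves. A compatible path that meets $k$ rings has weight $2^{-k}$. Let $w_{s,t}(x,y)$ be the total weight of compatible paths from $x$ at time $s$ to $y$ at time $t$. Then
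\begin{equation}\label{eq:CK}
X_t^v=w_{0,t}(v,\cdot)=\sum_yX_s^v(y)\,w_{s,t}(y,\cdot),\qquad 0\le s\le t.
\end{equation}
Let $W$ be the walk from $v$ that tosses a fair coin at each ring it meets to decide whether to cross. Given $\Pi$, it follows each compatible path with probability equal to its weight, so $\P[W_t=y\mid\Pi]=X_t^v(y)$. Since $W$ meets rings at rate at most $1$,
\begin{equation}\label{eq:poi}
-\log_2X_t^v(W_t)\ \text{ is nonnegative and stochastically dominated by }\Poi(t).
\end{equation}
Averaged over $\Pi$, the walk crosses each non-loop edge at rate $1/(2d)$. Its transition kernel $p_t(v,y)=\E X_t^v(y)$ is symmetric, and we write $p_tf(v):=\sum_yp_t(v,y)f(y)$.

The Dirichlet form of the walk is $\cD(f):=\frac1{2d}\sum_{\{x,y\}}(f(x)-f(y))^2$, where the sum is over edges. A finite graph has \emph{gap at least $\lambda$} if $\cD(f)\ge\lambda\|f\|_2^2$ whenever $f$ sums to zero. The adjacency operator of $\T$ has norm $2\sqrt{d-1}$ \cite{Kesten}, so on $\T$ the same inequality holds for all square-summable $f$, with constant $\lambda_\T:=\frac12-\frac{\sqrt{d-1}}d>0$. We recall the $L^2$ contraction of \cite{AL}.

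\begin{lemma}\label{lem:L2}
On a graph with $n$ vertices and gap at least $\lambda$, for any initial profile $X_0$ with average value $\bar x$,
\[
\E\|X_t-\bar x\one\|_2^2\le e^{-\lambda t}\|X_0\|_2^2,\qquad p_t(x,y)\le 1/n+e^{-\lambda t}.
\]
On $\T$ we have $\E\|X_t^\T\|_2^2\le e^{-\lambda_\T t}$ and $p_t(x,y)\le e^{-\lambda_\T t}$.
\end{lemma}

\begin{proof}
Take $\bar x=0$ on $\T$. A ring of $\{x,y\}$ lowers $\|X-\bar x\one\|_2^2$ by $\frac12(X(x)-X(y))^2$. Hence $\frac{\dd}{\dd t}\E\|X_t-\bar x\one\|_2^2=-\E\cD(X_t)$, and Gr\"onwall's inequality applies. The bounds on $p_t$ follow from the spectral theorem.
\end{proof}

We next locate the walk on $\T$ relative to its endpoint. For $x\in\T$ and an integer $r\ge0$, let $\cN_r(x)$ be the set of vertices within distance $r$ of the geodesic from $o$ to $x$. A ball of radius $r$ has at most $d^{r+1}$ vertices, so
\begin{equation}\label{eq:size}
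|\cN_r(x)|\le(|x|+1)d^{r+1}.
\end{equation}

\begin{lemma}\label{lem:geo}
Let $W$ be the walk on $\T$ from $o$, and let $b:=\frac{d-2}{2d}$. For $0\le s\le t$,
\begin{gather}
\P[W_s\notin\cN_r(W_t)]\le2^{-r},\qquad
\P[W_u\notin\cN_r(W_t)\text{ for some }u\le t]\le t2^{-r},\label{eq:near}\\
\E\big||W_s|-bs\big|\le C(1+\sqrt s).\label{eq:radial}
\end{gather}
\end{lemma}

\begin{proof}
If $W_s\notin\cN_r(W_t)$, then after time $s$ the walk visits the $r$-th ancestor of $W_s$. By gambler's ruin this has probability at most $(d-1)^{-r}\le2^{-r}$. The same bound holds at each jump time, and the expected number of jumps by time $t$ is $t/2$. This proves \eqref{eq:near}. For \eqref{eq:radial}, the process $|W_s|-bs-\frac1d\int_0^s\mathds1[W_u=o]\,\dd u$ is a centered martingale with variance $s/2$, and the integral has bounded mean by transience.
\end{proof}

\section{A criterion for $L^1$ decay on expanders}\label{sec:criterion}

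In this section we reduce the $L^1$ distance to an expectation with a spread-out starting point. For $\theta\ge0$ and a nonnegative summable function $\xi$, define the \emph{mass above $\theta$} by
\[
\Psi_\theta(\xi):=\sum_x(\xi(x)-\theta)_+ .
\]
This is convex in $\xi$ and non-increasing in $\theta$, and for $\xi,\zeta\ge0$ it satisfies
\begin{equation}\label{eq:Psi}
\Psi_\theta(\xi)+\Psi_\theta(\zeta)\le\Psi_\theta(\xi+\zeta)\le\Psi_\theta(\xi)+\|\zeta\|_1 .
\end{equation}
On a fixed graph with $n$ vertices, set
\[
\psi_t^\theta(v):=\E\Psi_\theta(X_t^v)\in[0,1],\qquad
F_t^v:=\Psi_{1/n}(X_t^v)=\tfrac12\|X_t^v-\one/n\|_1 .
\]

\begin{prop}\label{prop:criterion}
Consider a $d$-regular graph with $n$ vertices and gap at least $\lambda$. Let $s,u>0$, $t\ge s+u$, and $\theta=4^s/n$. Then for every vertex $v$,
\begin{gather}
p_s\psi^\theta_{t-s}(v)-1/s\ \le\ \E F_t^v\ \le\ p_s\psi^\theta_{t-s-u}(v)+2^se^{-\lambda u/2},\label{eq:sandwich}\\
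\E\Big(F_t^v-\max_y\E F_{t-s}^y\Big)_+\le2e^{-\lambda s/2}.\label{eq:clocks}
\end{gather}
\end{prop}

\begin{proof}
We drop the superscript from $X^v$.

\smallskip\noindent\textbf{Lower bound.}
By \eqref{eq:CK} and the first inequality in \eqref{eq:Psi},
\[
F_t^v\ge\sum_y\Psi_{1/n}\big(X_s(y)w_{s,t}(y,\cdot)\big)
\ge\sum_yX_s(y)\mathds1[X_s(y)\ge4^{-s}]\,\Psi_\theta(w_{s,t}(y,\cdot)).
\]
Since $w_{s,t}$ is independent of $X_s$, the right side has mean at least $p_s\psi_{t-s}^\theta(v)-\P[X_s(W_s)<4^{-s}]$. By \eqref{eq:poi}, the last probability is at most $\P[\Poi(s)>2s]\le1/s$.

\smallskip\noindent\textbf{Upper bound.}
Let $Y_0:=\min\{X_{t-u},\theta\}$, and let $Y_u$ be the result of applying to $Y_0$ the rings in $(t-u,t]$. Then $X_t-Y_u$ is nonnegative with total mass $\Psi_\theta(X_{t-u})$. The average value $\bar y$ of $Y_0$ is at most $1/n$, so \eqref{eq:Psi} and Cauchy--Schwarz give
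\[
F_t^v\le\Psi_\theta(X_{t-u})+\Psi_{1/n}(Y_u)\le\Psi_\theta(X_{t-u})+\sqrt n\,\|Y_u-\bar y\one\|_2 .
\]
The first term has mean at most $p_s\psi^\theta_{t-s-u}(v)$, by \eqref{eq:CK} and convexity. Since $\|Y_0\|_2^2\le\theta$, Lemma~\ref{lem:L2} bounds the mean of the second by $(n\theta e^{-\lambda u})^{1/2}=2^se^{-\lambda u/2}$.

\smallskip\noindent\textbf{Fluctuations.}
For $r\le t$, let $M_r$ be the conditional mean of $F_t^v$ given the rings up to time $r$. Then $M_r=\phi_{t-r}(X_r)$, where $\phi_h(\xi)$ is the mean of $\Psi_{1/n}$ after running the process from $\xi$ for time $h$. The function $\phi_h(\xi)$ is Lipschitz in $h$, since the total ring rate is finite. It is convex and $1$-Lipschitz in $\xi$ for $\|\cdot\|_1$, since averaging is a linear $L^1$ contraction. Convexity gives $M_s\le\max_y\E F_{t-s}^y$.

At a ring of $\{x,y\}$, the martingale $M$ jumps by at most $|X(x)-X(y)|$, while $\|X-\one/n\|_2^2$ falls by $\frac12(X(x)-X(y))^2$. As $M$ is bounded and has finite variation,
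\[
\E(F_t^v-M_s)^2=\E\sum_{s<r\le t}(M_r-M_{r-})^2\le2\,\E\|X_s-\one/n\|_2^2\le2e^{-\lambda s}.
\]
This proves \eqref{eq:clocks}.
\end{proof}

\section{Almost additivity and the tree central limit theorem}\label{sec:tree}

In this section we work on $\T$, with the walk $W$ started from $o$, and prove Theorem~\ref{thm:clt}. Put
\[
L_{s,t}:=-\log w_{s,t}(W_s,W_t),\qquad L_t:=L_{0,t},\qquad m(t):=\E L_t,\qquad\sd(t):=\sqrt{\Var L_t}.
\]
All moments are finite by \eqref{eq:poi}. Since $\T$ is transitive, the family $(L_{s+u,s+u'})_{0\le u\le u'}$ is independent of the clocks and the walk up to time $s$, and its law does not depend on $s$.

\subsection{The mean and the variance}

\begin{lemma}\label{lem:defect}
For $0\le s\le t$, the defect $\Delta:=L_{0,s}+L_{s,t}-L_{0,t}$ satisfies $\E\Delta^2\le C\log^2(2+t)$.
\end{lemma}

\begin{proof}
We have $\Delta=-\log q(W_s)\ge0$, where
\[
q(y):=\frac{w_{0,s}(o,y)\,w_{s,t}(y,W_t)}{w_{0,t}(o,W_t)}=\P[W_s=y\mid\Pi,W_t].
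\]
For $z\ge0$, the vertices $y\in\cN_r(W_t)$ with $q(y)<e^{-z}$ have total $q$-mass at most $|\cN_r(W_t)|e^{-z}$. So \eqref{eq:size} and \eqref{eq:near} give
\[
\P[\Delta>z]\le(1+t)d^{r+1}e^{-z}+2^{-r}.
\]
Taking $r=\lfloor z/(2\log d)\rfloor$ yields $\P[\Delta>z]\le\min\{1,C(1+t)e^{-cz}\}$. Now integrate against $2z\,\dd z$.
\end{proof}

\begin{lemma}\label{lem:moments}
There are $\kappa_*>0$ and $\sigma\ge0$ such that
\[
m(t)=\kappa_*t+O(\log(2+t)),\qquad\sd(t)=\sigma\sqrt t+O(\log(2+t)).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:defect} and the independence of $L_{0,s}$ and $L_{s,s+t}$,
\begin{equation}\label{eq:almost}
|m(s+t)-m(s)-m(t)|+\Big|\sd(s+t)-\sqrt{\sd(s)^2+\sd(t)^2}\Big|\le C\log(2+s+t).
\end{equation}
The case of equal arguments shows that the sequences $2^{-j}m(2^jt)$ and $2^{-j/2}\sd(2^jt)$, $j\ge0$, have increments at most $C2^{-j/2}\log(2+2^{j+1}t)$ in absolute value. They therefore have limits $m_\infty(t)$ and $\sd_\infty(t)$, within $O(\log(2+t))$ of $m(t)$ and $\sd(t)$. Applying \eqref{eq:almost} to $2^js$ and $2^jt$ and letting $j\to\infty$ shows that $m_\infty$ and $\sd_\infty^2$ are additive. Being nonnegative, they are linear, say $\kappa_*t$ and $\sigma^2t$. Finally, Jensen's inequality and Lemma~\ref{lem:L2} give
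\[
m(t)\ge-\log\E X_t^\T(W_t)=-\log\E\|X_t^\T\|_2^2\ge\lambda_\T t,
\]
so $\kappa_*>0$.
\end{proof}

\subsection{Positivity of the variance}

By Lemma~\ref{lem:moments}, it suffices to find fluctuations larger than $\log t$. Speeding up all clocks by a factor $1+t^{-3/4}$ raises the mean of $L_t$ by about $\kappa_*t^{1/4}$. Following the idea of \cite[Section~6.2]{YZ}, we show that much of this increase comes from a tube of volume $O(t^{3/2})$, in which the change of rate costs only a bounded factor.

\begin{prop}\label{prop:sigma}
We have $\sigma>0$.
\end{prop}

\begin{proof}
Let $t\ge1$, $\delta:=t^{-3/4}$ and $\beta:=1+\delta$. Let $\P_\beta$ be the law of $(W,\Pi)$ on $[0,t]$ when the clocks have rate $\beta/d$. By a time change, $L_t$ has mean $m(\beta t)$ and standard deviation $\sd(\beta t)$ under $\P_\beta$.

\smallskip\noindent\textbf{Step 1: an intermediate law.}
Attach a fair coin to every ring, and let $W$ cross exactly at the heads that it meets. Under $\P_\beta$, heads and tails form independent Poisson processes of rate $\beta/(2d)$. The trajectory of $W$ reveals only the heads on the edges at its current position. Hence $W$ is a simple random walk with total jump rate $\beta/2$, and given $W$, the rings at which it does not jump form a Poisson process of intensity $\beta\nu_W$. Here $\nu_W$ has density $1/(2d)$ at $(e,s)$ if $W_s\in e$, and $1/d$ otherwise. The original law $\P$ has the same description with $1$ in place of $\beta$.

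For $x\in\T$ define
\[
U_s(x):=\big\{y\in\cN_r(x):\big||y|-bs\big|\le r\sqrt t\big\},\qquad
\cU(x):=\{(e,s):0\le s\le t,\ e\cap U_s(x)\ne\emptyset\}.
\]
By Lemma~\ref{lem:geo} we can fix $r$, depending only on $d$, so that
\begin{equation}\label{eq:outside}
\P[W_s\notin U_s(W_t)]\le2^{-r}+C/r\le\kappa_*/2\qquad\text{for all }s\le t.
\end{equation}
For every $x$ we have $|U_s(x)|\le C\sqrt t$, and so $\nu_W(\cU(W_t))\le Ct^{3/2}$.

Sample $(W,\Pi)$ from $\P$. Given this pair, let $\Pi'$ be a Poisson process of intensity $\delta\nu_W$ on the complement of $\cU(W_t)$. Let $\Q$ be the law of $(W,\Pi\cup\Pi')$.

\smallskip\noindent\textbf{Step 2: $\Q$ versus $\P$.}
Given $(W,\Pi,\Pi')$, choose a $\Pi$-compatible path $W'$ from $o$ to $W_t$ with probability proportional to its weight in $\Pi$. Then $W'$ has the same law as $W$, and $W_t'=W_t$. Let $K$ be the number of rings of $\Pi'$ that $W'$ meets. When $\Pi'$ is added, $W'$ remains compatible and its weight is multiplied by $2^{-K}$. So $w_{0,t}(o,W_t)$ is multiplied by at least $\E[2^{-K}\mid W,\Pi,\Pi']$. The path $W'$ meets rings of $\Pi'$ at rate at most $\delta$, and only while $W_s'\notin U_s(W_t')$. Jensen's inequality and \eqref{eq:outside} now give
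\begin{equation}\label{eq:QP}
\E_\Q L_t\le m(t)+\E K\le m(t)+\kappa_*\delta t/2.
\end{equation}

\smallskip\noindent\textbf{Step 3: $\Q$ versus $\P_\beta$.}
These laws differ only in the jump rate of $W$ and in the intensity on $\cU(W_t)$. If $J$ counts the jumps of $W$, and $R$ counts the other rings in $\cU(W_t)$, then
\[
\frac{\dd\Q}{\dd\P_\beta}=\beta^{-J}e^{\delta t/2}\cdot\beta^{-R}e^{\delta\nu_W(\cU(W_t))}.
\]
For $Z\sim\Poi(\beta M)$ one has $\E(\beta^{-Z}e^{\delta M})^2=e^{\delta^2M/\beta}$. Applying this to $R$ given $W$, and then to $J$, shows that the density has second moment at most $\exp(C\delta^2t^{3/2})=O(1)$ under $\P_\beta$. By Cauchy--Schwarz, $m(\beta t)-\E_\Q L_t\le C\sd(\beta t)$. Together with \eqref{eq:QP} and Lemma~\ref{lem:moments}, this gives
\[
C\sd(\beta t)\ge m(\beta t)-m(t)-\kappa_*\delta t/2\ge\kappa_*t^{1/4}/2-O(\log(2+t)).
\]
If $\sigma$ were zero, the left side would be $O(\log(2+t))$, which is impossible for large $t$.
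\end{proof}

\subsection{The Gaussian limit}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
For large $t$, choose the integer $j$ with $u:=2^{-j}t\in[t^{1/4},2t^{1/4})$. Bisecting $[0,t]$ repeatedly gives
\[
L_t=\sum_{i=1}^{2^j}L_{(i-1)u,iu}-\sum_{k=0}^{j-1}D_k,
\]
where $D_k$ is the sum of the defects created by bisecting the $2^k$ intervals of length $2^{-k}t$. These $2^k$ defects are independent, so $\Var D_k\le C2^k\log^2t$ by Lemma~\ref{lem:defect}. Hence the standard deviation of $\sum_kD_k$ is $O(2^{j/2}\log t)=o(\sqrt t)$.

The first sum has $t/u$ independent, identically distributed terms. Its variance is $(\sigma^2+o(1))t$ by Lemma~\ref{lem:moments}. By \eqref{eq:poi}, the centered fourth moments of its terms add up to $O(tu^3)=o(t^2)$. Since $\sigma>0$, Lyapunov's theorem shows that $(L_t-m(t))/(\sigma\sqrt t)$ is asymptotically standard normal. Finally, $m(t)=\kappa_*t+o(\sqrt t)$.
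\end{proof}

\section{From the tree to the configuration model}\label{sec:config}

In this section $G$ is the configuration model: each of the $n$ vertices has $d$ labeled half-edges, and these are paired uniformly at random. The symbols $\P$ and $\E$ now include the randomness of $G$, while $p_t$ and $\psi_t^\theta$ remain functions of $G$. We fix a vertex $v$ and set
\[
\ell:=\lceil(\log n)^{1/8}\rceil,\qquad\theta_n:=4^{\ell^2}/n.
\]
What matters is that $\ell^3=o(\sqrt{\log n})$, and that $e^{c\ell}$ eventually exceeds every power of $\log n$. Our goal is the following.

\begin{prop}\label{prop:annealed}
If $a\in\R$ and $t=\tau_n(a)+o(\sqrt{\log n})$, then $\E\psi_t^{\theta_n}(v)\to\Phi(-a)$.
\end{prop}

We use the usual exploration of $G$ from $v$. Each step selects an unmatched half-edge at a vertex already seen and reveals its partner. The selection, and the decision to stop, may depend on the past and on independent randomness. Before step $k$ at most $k$ vertices have been seen, so the partner lies at a new vertex with conditional probability at least $d(n-k)/(dn)$. If $K$ is the total number of steps, it follows that
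\begin{equation}\label{eq:explore}
\P[\text{the revealed edges do not form a tree}]\le\sum_{k\ge1}\P[K\ge k]\,\frac kn\le\frac{\E K^2}n.
\end{equation}

Let $\pi:\T\to G$ be the covering map with $\pi(o)=v$. To fix it, order the children of each $x\in\T$, and let them correspond, in order of labels, to the half-edges at $\pi(x)$ other than the one used to arrive there. The walk $W$ from $v$, viewed as a sequence of edge crossings, lifts to a walk $\wt W$ on $\T$ from $o$. Define the lifted profile by $\wt X_t(x):=\P[\wt W_t=x\mid G,\Pi]$, so that
\begin{equation}\label{eq:project}
X_t^v(y)=\sum_{x:\,\pi(x)=y}\wt X_t(x).
\end{equation}
We compare $\wt X_t$ first with $X_t^\T$ and then with $X_t^v$.

\begin{lemma}\label{lem:lift}
For all $t,\theta\ge0$ and integers $r\ge0$,
\[
\big|\E\Psi_\theta(\wt X_t)-\E\Psi_\theta(X_t^\T)\big|\le\eta:=t2^{-r}+Cd^{2r}(1+t)^2/n.
\]
\end{lemma}

\begin{proof}
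Let $Y(x)$ be the part of $X_t^\T(x)$ carried by paths that stay in $\cN_r(x)$. By \eqref{eq:near}, $\E\|X_t^\T-Y\|_1\le t2^{-r}$.

Let $A_x$ be the event that $\pi$ is injective on $\cN_{r+1}(x)$. Exploring the image of this subtree gives $\P[A_x^c]\le|\cN_{r+1}(x)|^2/n$, by \eqref{eq:explore}. On $A_x$, let $\wt Y(x)$ be the part of $\wt X_t(x)$ carried by paths whose lifts stay in $\cN_r(x)$. Off $A_x$, put $\wt Y(x):=0$.

On $A_x$, the edges touching $\cN_r(x)$ project to distinct non-loop edges, whose clocks are independent. So, given any $G$ in $A_x$, the variable $\wt Y(x)$ has the law of $Y(x)$. By \eqref{eq:size},
\[
0\le\E\Psi_\theta(Y)-\E\Psi_\theta(\wt Y)=\sum_x\P[A_x^c]\,\E(Y(x)-\theta)_+
\le\frac{d^{2r+4}}n\sum_x(|x|+1)^2\,\E X_t^\T(x).
\]
The last sum is $O((1+t)^2)$. With \eqref{eq:Psi} we obtain
\[
0\le\E\Psi_\theta(X_t^\T)-\E\Psi_\theta(\wt Y)\le\eta\qquad\text{for all }\theta\ge0.
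\]
Taking $\theta=0$ gives $\E\|\wt Y\|_1\ge1-\eta$. Since $\wt Y\le\wt X_t$, we then also have $0\le\E\Psi_\theta(\wt X_t)-\E\Psi_\theta(\wt Y)\le\eta$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:project}
For all $t\ge0$ and $\theta>0$,
\[
\E\Psi_\theta(\wt X_t)\le\E\Psi_\theta(X_t^v)\le\E\Psi_{1/n}(\wt X_t)+\frac{C(1+t)^2}{n\theta}.
\]
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:project} and \eqref{eq:Psi}. For the second, let
\[
Z(y):=\sum_{x:\,\pi(x)=y}\min\{\wt X_t(x),1/n\}.
\]
Then $X_t^v-Z$ is nonnegative with total mass $\Psi_{1/n}(\wt X_t)$. Since $(z-\theta)_+\le z^2/\theta$, \eqref{eq:Psi} gives
\[
\Psi_\theta(X_t^v)\le\Psi_{1/n}(\wt X_t)+\|Z\|_2^2/\theta.
\]
Let $W'$ be a copy of $W$ that is independent of it given $(G,\Pi)$. Expanding the square and separating the diagonal terms,
\[
\E\|Z\|_2^2\le1/n+\P[W_t=W_t',\ \wt W_t\ne\wt W_t'].
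\]
We bound the last probability as in \cite{CQSreg}. Given $G$, the pair $(W,W')$ is a Markov process whose rates depend only on the edges at its two current positions. We may therefore generate it together with $G$, revealing the edges at a vertex when one of the walks first reaches it. Each walk jumps at rate at most $1/2$, so the number $K$ of exploration steps by time $t$ satisfies $\E K^2\le C(1+t)^2$. If the revealed edges form a tree, then $W_t=W_t'$ implies $\wt W_t=\wt W_t'$. Hence \eqref{eq:explore} gives $\E\|Z\|_2^2\le C(1+t)^2/n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:annealed}]
Let $\theta\in\{1/n,\theta_n\}$, so that $\log\theta=-\log n+o(\sqrt{\log n})$. By Theorem~\ref{thm:clt} and the definition of $\tau_n(a)$, the variable $(L_t+\log\theta)/(\sigma\sqrt t)$ is asymptotically normal with mean $a$ and variance $1$. Therefore
\[
\E\Psi_\theta(X_t^\T)=\E\big(1-\theta e^{L_t}\big)_+\to\Phi(-a).
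\]
By Lemma~\ref{lem:lift} with $r=\ell$, also $\E\Psi_\theta(\wt X_t)\to\Phi(-a)$ for both values of $\theta$. Now apply Lemma~\ref{lem:project} with $\theta=\theta_n$, noting that $(1+t)^24^{-\ell^2}\to0$.
\end{proof}

\section{Gaussian profile from every starting vertex}\label{sec:profile}

In this section we show that the limit in Proposition~\ref{prop:annealed} holds, after a short random walk, at all but very few vertices of a typical graph. Proposition~\ref{prop:criterion} then completes the proof.

\subsection{Concentration under switchings}

Let $\omega$ be a uniform permutation of $N\ge2$ objects, and write $\nabla_{ij}f(\omega):=f(\omega\circ(i\,j))-f(\omega)$. The chain that transposes two independent uniform positions has spectral gap $2/N$ \cite{DS}. Equivalently,
\begin{equation}\label{eq:DS}
\Var f\le\frac1{4N}\sum_{i,j=1}^N\E(\nabla_{ij}f)^2\qquad\text{for every }f.
\end{equation}
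A Poincar\'e inequality implies exponential concentration \cite{AS}. We include the standard argument.

\begin{lemma}\label{lem:perm}
If $D>0$ and $\frac1N\sum_{i,j}(\nabla_{ij}f(\omega))^2\le D^2$ for every $\omega$, then $\P[|f-\E f|>\epsilon]\le3e^{-\epsilon/D}$ for all $\epsilon>0$.
\end{lemma}

\begin{proof}
We may assume $D=1$ and $\E f=0$. Let $\Lambda(z):=\E e^{zf}$. Apply \eqref{eq:DS} to $e^{zf/2}$, using the inequality $(e^{x/2}-e^{y/2})^2\le\frac14(x-y)^2(e^x+e^y)$ and the symmetry between $\omega$ and $\omega\circ(i\,j)$. This gives $\Lambda(z)-\Lambda(z/2)^2\le z^2\Lambda(z)/8$. Since $\Lambda(\pm2^{-k})^{2^k}\to1$, iteration yields
\[
\Lambda(\pm1)\le\prod_{k\ge0}(1-4^{-k}/8)^{-2^k}\le\Big(1-\sum_{k\ge0}2^{-k}/8\Big)^{-1}=\frac43.
\]
Markov's inequality finishes the proof.
\end{proof}

\begin{prop}\label{prop:few}
Let $a\in\R$, $\epsilon>0$, $t=\tau_n(a)+o(\sqrt{\log n})$, and $\psi:=\psi_t^{\theta_n}$. In the configuration model, with probability tending to one, at most $d^{3\ell}$ vertices $v$ satisfy $|p_\ell\psi(v)-\Phi(-a)|>\epsilon$.
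\end{prop}

\begin{proof}
\textbf{Step 1: conditioning on a ball.}
Fix $v$, and let $B$ be the set of vertices at distance less than $\ell$ from $v$. Let $H$ be the set of edges, recorded as pairs of half-edges, that have an endpoint in $B$. By \eqref{eq:explore},
\begin{equation}\label{eq:ball}
\P[H\text{ is not a tree}]\le d^{2\ell+2}/n.
\end{equation}
For the walk from $v$, define
\[
\mu(y):=\P[W_\ell=y,\ W_s\in B\text{ for all }s\le\ell\mid G],\qquad f:=\sum_y\mu(y)\psi(y).
\]
The sub-probability $\mu$ is determined by $H$. When $H$ is a tree it is a copy of the ball of radius $\ell$ in $\T$, so $\|\mu\|_\infty\le e^{-\lambda_\T\ell}$ by Lemma~\ref{lem:L2}. Leaving $B$ takes at least $\ell$ jumps, so on every graph
\begin{equation}\label{eq:killed}
0\le p_\ell\psi(v)-f\le\P[\Poi(\ell/2)\ge\ell]\le2/\ell.
\end{equation}

The functions $p_\ell\psi$ and $\psi$ have the same sum, and the vertices are exchangeable. Thus $\E p_\ell\psi(v)=\E\psi(v)$, and Proposition~\ref{prop:annealed} gives $\E f\to\Phi(-a)$. Any two tree values of $H$ differ by a relabeling of vertices and half-edges that fixes $v$. So $\E[f\mid H]$ takes a single value on the event that $H$ is a tree. By \eqref{eq:ball}, this value tends to $\Phi(-a)$.

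\smallskip\noindent\textbf{Step 2: the effect of a switching.}
Condition on a tree value of $H$, which fixes $\mu$. The graph is completed by listing the $N$ remaining half-edges in a uniform order $\omega$, and pairing the first with the second, the third with the fourth, and so on.

Fix $\omega$. Let $h(z)$ be the probability that the walk on the resulting graph visits $z$ during $[0,t]$, with the starting point weighted by $\mu$. The kernel $p_s$ is doubly stochastic, so the mass of this walk at any vertex and any time is at most $\|\mu\|_\infty$. The jump rates into a vertex, and those out of it, add up to at most $1/2$. Counting the initial position and the jumps gives $\|h\|_\infty\le(1+t)\|\mu\|_\infty$ and $\|h\|_1\le1+t$. Hence, for every $\omega$,
\begin{equation}\label{eq:h}
\|h\|_2^2\le(1+t)^2e^{-\lambda_\T\ell}.
\end{equation}

Let $x_i,y_i$ be the endpoints of the edge containing the $i$-th half-edge in the list. Transposing positions $i$ and $j$ changes only edges with both endpoints in $S:=\{x_i,y_i,x_j,y_j\}$. Use the same clocks on all other edges. For any starting vertex $y$, the part $Y$ of $X_t^y$ carried by paths avoiding $S$ is then the same in both graphs. By \eqref{eq:Psi}, both values of $\psi(y)$ lie between $\E\Psi_{\theta_n}(Y)$ and $\E\Psi_{\theta_n}(Y)+1-\E\|Y\|_1$, where these means are over the clocks only. They therefore differ by at most the probability that the walk from $y$ visits $S$ by time $t$. Summing against $\mu$ gives
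\[
|\nabla_{ij}f(\omega)|\le h(x_i)+h(y_i)+h(x_j)+h(y_j).
\]
Each vertex occurs at most $2d$ times among $x_1,y_1,\dots,x_N,y_N$, so \eqref{eq:h} yields
\[
\frac1N\sum_{i,j}(\nabla_{ij}f(\omega))^2\le C(1+t)^2e^{-\lambda_\T\ell}=:D^2.
\]

\smallskip\noindent\textbf{Step 3: counting exceptional vertices.}
For large $n$ we have $D\le(\log n)^{-2}$. By Lemma~\ref{lem:perm}, given a tree value of $H$, the probability that $|f-\E[f\mid H]|>\epsilon/2$ is $o(1/n)$. Combining this with Step~1,
\[
\P\big[|p_\ell\psi(v)-\Phi(-a)|>\epsilon\big]\le(d^{2\ell+2}+1)/n
\]
for large $n$. Sum over $v$ and apply Markov's inequality.
\end{proof}

\subsection{Completion of the proof}

We need two facts about random regular graphs. First, the configuration model is simple with probability bounded away from zero as $n\to\infty$, and on this event it is a uniform simple $d$-regular graph \cite{Bol}. Second, for every $\epsilon>0$, with probability tending to one the second largest adjacency eigenvalue of a uniform simple $d$-regular graph is at most $2\sqrt{d-1}+\epsilon$ \cite{Friedman,Bordenave}.

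It follows that, with probability tending to one, a uniform simple $d$-regular graph is connected and has gap at least $\lambda:=\lambda_\T/2$. (Any fixed positive gap would suffice.) Consequently $G_n$ has this gap with probability tending to one, and Proposition~\ref{prop:few} holds for $G_n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=\tau_n(a)+o(\sqrt{\log n})$, and put $s:=\ell^2$ and $u:=\ell^3$. Write $p_s=p_{s-\ell}\,p_\ell$. By Proposition~\ref{prop:few} and Lemma~\ref{lem:L2}, for each $\epsilon>0$, with probability tending to one,
\[
\max_v\big|p_s\psi_t^{\theta_n}(v)-\Phi(-a)\big|\le\epsilon+d^{3\ell}\big(1/n+e^{-\lambda(\ell^2-\ell)}\big)=\epsilon+o(1).
\]
Since $s+u=o(\sqrt{\log n})$, the same holds with $t-s$ or $t-s-u$ in place of $t$. Also $1/s\to0$ and $2^se^{-\lambda u/2}\to0$. So \eqref{eq:sandwich} gives
\begin{equation}\label{eq:mean}
\max_v\big|\E[F_t^v\mid G_n]-\Phi(-a)\big|\to0\qquad\text{in probability.}
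\end{equation}

Now take $t=\tau_n(a)$ and $\alpha:=\max_y\E[F_{t-s}^y\mid G_n]$. By \eqref{eq:mean} at time $t-s$, we have $\alpha\to\Phi(-a)$ in probability. When the gap is at least $\lambda$, the identity $|z|=2z_+-z$ and \eqref{eq:clocks} give
\[
\max_v\E\big[\,|F_t^v-\alpha|\ \big|\ G_n\big]\le4e^{-\lambda s/2}+\alpha-\min_v\E[F_t^v\mid G_n].
\]
By \eqref{eq:mean}, the right side tends to zero in probability. Since $\|X_t^v-\one/n\|_1=2F_t^v$, the theorem follows from Markov's inequality.
\end{proof}

\begin{thebibliography}{CDSZ22}
\setlength{\itemsep}{2pt}

\bibitem[AL12]{AL}
D.~Aldous and D.~Lanoue. A lecture on the averaging process. \emph{Probab. Surv.}, 9:90--102, 2012.

\bibitem[AS94]{AS}
S.~Aida and D.~Stroock. Moment estimates derived from Poincar\'e and logarithmic Sobolev inequalities. \emph{Math. Res. Lett.}, 1:75--86, 1994.

\bibitem[BHS17]{BS}
A.~Ben-Hamou and J.~Salez. Cutoff for nonbacktracking random walks on sparse random graphs. \emph{Ann. Probab.}, 45:1752--1770, 2017.

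\bibitem[BLPS18]{BLPS}
N.~Berestycki, E.~Lubetzky, Y.~Peres, and A.~Sly. Random walks on the random graph. \emph{Ann. Probab.}, 46:456--490, 2018.

\bibitem[Bol80]{Bol}
B.~Bollob\'as. A probabilistic proof of an asymptotic formula for the number of labelled regular graphs. \emph{European J. Combin.}, 1:311--316, 1980.

\bibitem[Bor20]{Bordenave}
C.~Bordenave. A new proof of Friedman's second eigenvalue theorem and its extension to random lifts. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 53:1393--1439, 2020.

\bibitem[CDSZ22]{CDSZ}
S.~Chatterjee, P.~Diaconis, A.~Sly, and L.~Zhang. A phase transition for repeated averages. \emph{Ann. Probab.}, 50:1--17, 2022.

\bibitem[CGS25]{CGS}
M.~Chaudkhari, C.~Gorski, and E.~Silva. The CLT for lamplighter groups with an acylindrically hyperbolic base. arXiv:2511.04241, 2025.

\bibitem[CQS23]{CQS}
P.~Caputo, M.~Quattropani, and F.~Sau. Cutoff for the averaging process on the hypercube and complete bipartite graphs. \emph{Electron. J. Probab.}, 28, 2023.

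\bibitem[CQS26]{CQSreg}
P.~Caputo, M.~Quattropani, and F.~Sau. $L^2$-cutoff for the averaging process on random regular graphs. arXiv:2603.00705, 2026.

\bibitem[DS81]{DS}
P.~Diaconis and M.~Shahshahani. Generating a random permutation with random transpositions. \emph{Z. Wahrsch. Verw. Gebiete}, 57:159--179, 1981.

\bibitem[Dub24]{Dubail}
B.~Dubail. Cutoff for mixtures of permuted Markov chains: reversible case. arXiv:2401.03937, 2024.

\bibitem[Fri08]{Friedman}
J.~Friedman. A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.}, 195(910), 2008.

\bibitem[Kai00]{Kai}
V.~A. Kaimanovich. The Poisson formula for groups with hyperbolic properties. \emph{Ann. of Math.}, 152:659--692, 2000.

\bibitem[Kes59]{Kesten}
H.~Kesten. Symmetric random walks on groups. \emph{Trans. Amer. Math. Soc.}, 92:336--354, 1959.

\bibitem[LS10]{LS}
E.~Lubetzky and A.~Sly. Cutoff phenomena for random walks on random regular graphs. \emph{Duke Math. J.}, 153:475--510, 2010.

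\bibitem[MS20]{MS}
P.~Mathieu and A.~Sisto. Deviation inequalities for random walks. \emph{Duke Math. J.}, 169:961--1036, 2020.

\bibitem[YZ26]{YZ}
D.~Yao and L.~Zhang. Repeated averaging on random $d$-regular graphs. arXiv:2609.25729, 2026.

\end{thebibliography}

\end{document}
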